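\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[An elementary proof of the Shalit--Shamovich theorem]{An elementary proof of the Shalit--Shamovich similarity theorem}
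\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shalit and Shamovich defined a spectral radius $\rho_\cE$ for every operator space $\cE$. For finite-dimensional $\cE$ they proved that $X \in B(\cK) \otimes_{\min} \cE$ satisfies $\rho_\cE(X)<1$ exactly when $\|S^{-1}XS\|<1$ for some invertible $S \in B(\cK)$. Their proof, like its later extension to arbitrary $\cE$, depends on the structure of universal operator algebras, the self-duality of the Haagerup tensor product and Paulsen's similarity theorem. We give a proof that needs none of these. It consists of an inequality for a pair of Hilbert--Schmidt operators and one application of the Hahn--Banach theorem, and it places no restriction on the dimension of $\cK$ or of $\cE$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the following question: {\em if $\cE$ is an operator space, when can an element $X \in B(\cK) \otimes_{\min} \cE$ be moved into the open unit ball by a similarity that acts on $\cK$ alone?}
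For $\cE = \bC$ the answer is Rota's theorem \cite{Rota}: this is possible precisely when the spectral radius $\rho(X)$ is less than $1$. There is a well known two-line proof of sufficiency. The operator $P = \sum_{n \geq 0} X^{*n}X^n$ satisfies $P - X^*PX = I$, and therefore $P^{1/2} X P^{-1/2}$ is a strict contraction. When $\cE$ is the row operator space, the answer is given by the joint spectral radius of Bunce \cite{Bunce} and Popescu \cite{Popescu}.

Shalit and Shamovich found the right spectral radius for a general operator space (see Definition \ref{def:radii}), and proved that it answers the question whenever $\dim \cE < \infty$ \cite[Theorem 2.7]{SS}. Scherer, Shalit and Shamovich later reproved the theorem for arbitrary $\cE$ \cite[Theorem 2.1]{SSS}. These are the only proofs that we know of. Both construct from $X$ a completely bounded homomorphism on the universal operator algebra $OA_u(\cE^*)$, and both rest on three substantial results:
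\begin{enumerate}
\item the identification of the homogeneous parts of $OA_u(\cE^*)$ with the Haagerup tensor powers of $\cE^*$ \cite[Proposition 6.6]{Pisier};
\item the self-duality of the Haagerup tensor product (see \cite[Corollary 5.8]{Pisier});
\item Paulsen's similarity theorem \cite[Theorem 9.1]{Paulsen}, which in turn relies on the extension and dilation theorems for completely bounded maps.
\end{enumerate}

Our purpose is to prove the theorem, stated below as Theorem \ref{thm:main}, without these tools. As in the case $\cE = \bC$, we look for a positive $P \in B(\cK)$ that solves the Stein inequality
\begin{equation}\label{eq:stein}
P \otimes I - X^*(P \otimes I) X \geq I .
\end{equation}
If there is no solution, then the Hahn--Banach theorem provides a vector $\xi$ that witnesses the failure, once the second tensor factor is given infinite multiplicity. Lemma \ref{lem:HS} turns $\xi$ into an almost fixed vector of $(I \otimes V)X$, for some contraction $V$. But multiplication by $V$ is a complete contraction on $\cE$. So if $\rho_\cE(X)<1$, then the powers of $(I \otimes V)X$ decay uniformly in $V$, and there can be no such vector.

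The idea of combining separation with the construction of a destabilizing contraction comes from robust control. There it is used to show that the structured singular value of a matrix, taken with respect to operator-valued perturbations, equals the infimum of the norms of its scalings. See Paganini \cite{Paganini} and Dullerud and Paganini \cite{DP}, who build on Megretski and Treil \cite{MT} and Shamma \cite{Shamma}, and see \cite{BFKT,BFT} for related lifting theorems. Closest to our argument is the work of Ball, Groenewald and ter Horst \cite{BGtH}. When $\cH$ and $\cK$ are finite-dimensional, Proposition \ref{prop:stein} below is, apart from its constants, a case of their main theorem. Moreover, Lemma \ref{lem:HS} is an approximate form of their tensor version \cite[Proposition 2.3]{BGtH} of Douglas's lemma \cite{Douglas}. What we add is the connection with $\rho_\cE$, and the error term in Lemma \ref{lem:HS}, which allows the separation to be carried out in a single step in any dimension.

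The proof occupies Section \ref{sec:main}. In Section \ref{sec:pencils} we note that the same argument locates the nearest singularity of a linear pencil.

\subsection{Preliminaries and notation}\label{sec:pre}
Hilbert spaces are complex and nonzero, and need not be separable. Throughout, $\cE \subseteq B(\cH)$ is an operator space, so that $B(\cK) \otimes_{\min} \cE \subseteq B(\cK \otimes \cH)$. For an invertible $S \in B(\cK)$ we abbreviate $(S^{-1} \otimes I) X (S \otimes I)$ to $S^{-1}XS$. If $\sigma$ is a complete contraction on an operator space, then $\id_{B(\cK)} \otimes \sigma$ is contractive for the minimal norms, and we write $\sigma(X)$ for $(\id_{B(\cK)} \otimes \sigma)(X)$.

When $\cE$ has a basis $Q_1, \ldots, Q_d$ and $T \in B(\cK)^d$, we put $Q(T) = \sum_j T_j \otimes Q_j$. As in \cite{SS}, the noncommutative (nc) operator ball $\bD_Q^{(\infty)}$ consists of the tuples $T$, on any Hilbert space, with $\|Q(T)\|<1$. The tuple $S^{-1}TS = (S^{-1}T_1S, \ldots, S^{-1}T_dS)$ satisfies $Q(S^{-1}TS) = S^{-1}Q(T)S$. For a word $w = w_1 \cdots w_n$ in the letters $1, \ldots, d$ we set $T^w = T_{w_1} \cdots T_{w_n}$.

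Two constructions enter the statement of the theorem, and we need only their definitions (see \cite{Paulsen,Pisier}). The first is the unital C*-algebra $C^*_{\max}(\cE)$. It is generated by the range of a complete isometry $\iota \colon \cE \to C^*_{\max}(\cE)$, and every complete contraction $\sigma \colon \cE \to B(\cL)$ has the form $\pi \circ \iota$ for a unital $*$-representation $\pi$. The second is the $n$-fold Haagerup tensor product $\cE \otimes_h \cdots \otimes_h \cE$. This is the operator space in which a matrix $u$ over the algebraic tensor product has norm
\begin{equation}\label{eq:haagerup}
\|u\| = \inf\left\{ \|x_1\| \cdots \|x_n\| : u = x_1 \odot \cdots \odot x_n \right\}.
\end{equation}
Here the $x_i$ are rectangular matrices over $\cE$, and $\odot$ is the matrix product in which entries are multiplied by $\otimes$.

\section{Joint similarity into general nc operator balls}\label{sec:main}

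We begin with the two forms of the spectral radius introduced in \cite{SS}.

\begin{definition}\label{def:radii}
For $X \in B(\cK) \otimes_{\min} \cE$, let
\[
\rho_\cE(X) = \lim_{n \to \infty} \|\iota(X)^n\|^{1/n},
\]
where the powers are formed in $B(\cK) \otimes_{\min} C^*_{\max}(\cE)$. If $\cE$ has a basis $Q_1, \ldots, Q_d$ and $T \in B(\cK)^d$, let
\[
\rho_Q(T) = \lim_{n \to \infty} \|u_n(T)\|^{1/n}, \qquad u_n(T) = \sum_{|w|=n} T^w \otimes Q_{w_1} \otimes_h \cdots \otimes_h Q_{w_n},
\]
where the norm is that of $B(\cK) \otimes_{\min} (\cE \otimes_h \cdots \otimes_h \cE)$.
\end{definition}

We do not assume that the two radii agree, or even that the second limit exists. Both facts will be recovered in Corollary \ref{cor:inf}, and until then the limit may be read as a limit superior. To treat the two forms together, we let $a_n$ stand for either of the sequences
\[
a_n = \|\iota(X)^n\| \qquad \textrm{or} \qquad a_n = \|u_n(T)\|,
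\]
with $X = Q(T)$ in the second case. The first lemma merely unwinds the definitions.

\begin{lemma}\label{lem:defs}
For every complete contraction $\sigma \colon \cE \to B(\cL)$, every invertible $S \in B(\cK)$ and every $n \geq 1$,
\begin{equation}\label{eq:sandwich}
\|\sigma(X)^n\| \leq a_n \leq \|S\| \|S^{-1}\| \, \|S^{-1}XS\|^n .
\end{equation}
\end{lemma}
\begin{proof}
Conjugation by $S$ changes $a_n$ by a factor of at most $\|S\|\|S^{-1}\|$, so we may take $S = I$. For $a_n = \|\iota(X)^n\|$, the left inequality holds because $\sigma(X)^n = \pi(\iota(X)^n)$, and the right one because $\|\iota(X)\| = \|X\|$.

Now let $a_n = \|u_n(T)\|$. The map $y_1 \otimes \cdots \otimes y_n \mapsto \sigma(y_1) \cdots \sigma(y_n)$, applied entrywise, takes $x_1 \odot \cdots \odot x_n$ to $\sigma(x_1) \cdots \sigma(x_n)$. By \eqref{eq:haagerup} it is completely contractive. It takes $u_n(T)$ to $\sigma(X)^n$, which gives the left inequality. If $\dim \cK < \infty$, then $u_n(T) = X \odot \cdots \odot X$, which gives the right one. For general $\cK$ we thus have $\|u_n(pTp)\| \leq \|X\|^n$ for every finite rank projection $p$, and $u_n(pTp) \to u_n(T)$ strongly as $p$ increases to $I$.
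\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:HS}
Let $\cK$ and $\cL$ be Hilbert spaces and let $\xi, \eta \in \cK \otimes \cL$. Then there are an orthogonal projection $F \in B(\cK)$ and a contraction $V \in B(\cL)$ such that
\begin{equation}\label{eq:HS}
\|\xi - (I \otimes V)\eta\|^2 \leq \|(F \otimes I)\xi\|^2 - \|(F \otimes I)\eta\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Identify $\cK \otimes \cL$ with the Hilbert--Schmidt operators from the conjugate space $\ol{\cK}$ to $\cL$, by letting $k \otimes l$ act as $\ol{h} \mapsto \langle k,h \rangle l$. Then $F \otimes V$ acts as $A \mapsto VAF^t$, where $F^t \ol{h} = \ol{F^*h}$, and $F$ is an orthogonal projection if and only if $F^t$ is.

Let $A$ and $B$ be the operators corresponding to $\xi$ and $\eta$. Let $D$ be the positive part of the selfadjoint trace class operator $A^*A - B^*B$, and let $F^t$ be the projection onto the closure of the range of $D$. The right hand side of \eqref{eq:HS} is then
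\[
\tr\left(F^t(A^*A - B^*B)F^t\right) = \tr D .
\]
Since $A^*A \leq B^*B + D$, the map $Bx \oplus D^{1/2}x \mapsto Ax$, for $x \in \ol{\cK}$, is well defined and contractive. Extend it to a contraction $\begin{bmatrix} V & W \end{bmatrix} \colon \cL \oplus \ol{\cK} \to \cL$. Then $A - VB = WD^{1/2}$, so the left hand side of \eqref{eq:HS} is $\|WD^{1/2}\|_2^2 \leq \tr D$.
\end{proof}

From now on let $\cL = \cH \otimes \ell^2$. For $X \in B(\cK \otimes \cH)$ and $V \in B(\cL)$ we define
\[
X_V = (I_\cK \otimes V)(X \otimes I_{\ell^2}) \in B(\cK \otimes \cL).
\]

\begin{proposition}\label{prop:stein}
Let $X \in B(\cK \otimes \cH)$ and $C>0$, and suppose that
\begin{equation}\label{eq:below}
\|\xi\| \leq C\|\xi - X_V \xi\| \quad \textrm{for all } \xi \in \cK \otimes \cL \textrm{ and all contractions } V \in B(\cL).
\end{equation}
Then \eqref{eq:stein} has a solution $P \in B(\cK)$ with $I \leq P \leq C^2 I$, and $S = P^{-1/2}$ satisfies
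\[
\|S^{-1}XS\|^2 \leq 1 - C^{-2}.
\]
\end{proposition}
\begin{proof}
Put $\Delta(P) = P \otimes I - X^*(P \otimes I)X - I$. This map is affine and weak-$*$ continuous, so
\[
\cC = \{\Delta(P) : 0 \leq P \leq C^2 I\}
\]
is a weak-$*$ compact convex set of selfadjoint operators on $\cK \otimes \cH$.

Suppose that $\cC$ does not meet the weak-$*$ closed cone of positive operators. By the Hahn--Banach separation theorem, there is a selfadjoint trace class operator $R$ such that $\tr(RY) \geq 0$ for all $Y \geq 0$ and $\tr(RY) < 0$ for all $Y \in \cC$. The first condition says that $R \geq 0$. Diagonalizing $R$, we find a square summable sequence $(\xi_i)$ in $\cK \otimes \cH$ such that
\[
\tr(RY) = \sum_i \langle Y\xi_i, \xi_i \rangle = \langle (Y \otimes I_{\ell^2})\xi, \xi \rangle, \qquad \textrm{where } \xi = \sum_i \xi_i \otimes e_i \in \cK \otimes \cL
\]
and $(e_i)$ is the standard basis of $\ell^2$. Let $F$ and $V$ be given by Lemma \ref{lem:HS} for the vectors $\xi$ and $\eta = (X \otimes I_{\ell^2})\xi$. By \eqref{eq:HS} and \eqref{eq:below},
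\begin{align*}
\tr\left(R\,\Delta(C^2F)\right) &= C^2\left(\|(F \otimes I)\xi\|^2 - \|(F \otimes I)\eta\|^2\right) - \|\xi\|^2 \\
&\geq C^2\|\xi - X_V\xi\|^2 - \|\xi\|^2 \geq 0 .
\end{align*}
This is a contradiction, because $\Delta(C^2F) \in \cC$.

Hence \eqref{eq:stein} holds for some $P$ with $0 \leq P \leq C^2I$, and it forces $P \geq I$. Multiplying \eqref{eq:stein} on both sides by $S \otimes I = P^{-1/2} \otimes I$, we get
\[
(S^{-1}XS)^*(S^{-1}XS) \leq I - P^{-1} \otimes I \leq (1 - C^{-2})I . \qedhere
\]
\end{proof}

We can now prove the similarity theorem. Part (1) is \cite[Theorem 2.7]{SS}, and part (2) is its extension \cite[Theorem 2.1]{SSS}.

\begin{theorem}\label{thm:main}
Let $\cE \subseteq B(\cH)$ be an operator space and let $\cK$ be a Hilbert space.
\begin{enumerate}
\item If $Q_1, \ldots, Q_d$ is a basis of $\cE$, then a tuple $T \in B(\cK)^d$ satisfies $\rho_Q(T)<1$ if and only if $S^{-1}TS \in \bD_Q^{(\infty)}$ for some invertible $S \in B(\cK)$.
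\item An element $X \in B(\cK) \otimes_{\min} \cE$ satisfies $\rho_\cE(X)<1$ if and only if $\|S^{-1}XS\|<1$ for some invertible $S \in B(\cK)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts the claim is that $\limsup_n a_n^{1/n} < 1$ if and only if $\|S^{-1}XS\|<1$ for some $S$. The backward implication is immediate from the right inequality in \eqref{eq:sandwich}.

For the forward implication, choose $N \geq 1$ with $a_N<1$. If $V \in B(\cL)$ is a contraction, then $\sigma_V(y) = V(y \otimes I_{\ell^2})$ defines a complete contraction $\sigma_V \colon \cE \to B(\cL)$, and $\sigma_V(X) = X_V$. By \eqref{eq:sandwich} we have $\|X_V^n\| \leq a_n$ for all $n \geq 1$. The identity
\[
\xi = X_V^N \xi + \sum_{n=0}^{N-1} X_V^n(\xi - X_V\xi)
\]
now shows that \eqref{eq:below} holds with $C = (1 + a_1 + \cdots + a_{N-1})/(1 - a_N)$. Proposition \ref{prop:stein} provides the required $S$.
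\end{proof}

\begin{example}
Let $E_{ij}$ denote the matrix units of $M_d$. For the column ball, where $Q_j = E_{j1}$, a positive $P$ solves \eqref{eq:stein} exactly when $P - \sum_j T_j^*PT_j \geq I$. If there is a solution, then the series $\sum_w (T^w)^*T^w$ over all words converges strongly and is itself a solution, just as in the case $\cE = \bC$. For the nc polydisc, where $Q_j = E_{jj}$, the inequality becomes the system $P - T_j^*PT_j \geq I$ for $j = 1, \ldots, d$. Now the series may diverge even when $T$ already lies in the ball, as it does for $T_1 = T_2 = \frac{3}{4}I$. The separation argument is what replaces the series in general.
\end{example}

\begin{corollary}\label{cor:inf}
For either choice of the sequence $a_n$,
\[
\lim_{n \to \infty} a_n^{1/n} = \inf\left\{\|S^{-1}XS\| : S \in B(\cK) \textrm{ invertible}\right\}.
\]
In particular, the limit defining $\rho_Q(T)$ exists, and $\rho_Q(T) = \rho_\cE(Q(T))$.
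\end{corollary}
\begin{proof}
Call the infimum $s$. By \eqref{eq:sandwich}, $\limsup_n a_n^{1/n} \leq s$. The proof of the forward implication used only that $a_N<1$ for a single $N$. Applied to $X/t$, where $t > a_N^{1/N}$, it gives $s<t$. Thus $s \leq a_N^{1/N}$ for every $N$.
\end{proof}

\section{Application to linear pencils}\label{sec:pencils}

When $\cK$ is finite-dimensional, compactness turns almost fixed vectors into eigenvectors.

\begin{theorem}\label{thm:eigen}
For every $X \in M_m(\cE)$ there is a complete contraction $\tau \colon \cE \to M_m$ such that $\rho_\cE(X)$ is an eigenvalue of $\tau(X)$.
\end{theorem}
\begin{proof}
If $\rho_\cE(X) = 0$, take $\tau = 0$. Otherwise, rescale so that $\rho_\cE(X) = 1$. By Proposition \ref{prop:stein} and Theorem \ref{thm:main}, condition \eqref{eq:below} fails for every $C$. So there are unit vectors $\xi_k \in \bC^m \otimes \cL$ and contractions $V_k$ with $\|\xi_k - \sigma_{V_k}(X)\xi_k\| \to 0$. The $m$ coordinates of $\xi_k$ lie in the range of an isometry $J_k \colon \bC^m \to \cL$, so $\xi_k = (I \otimes J_k)\zeta_k$ for a unit vector $\zeta_k \in \bC^m \otimes \bC^m$. The complete contractions $\tau_k = J_k^*\sigma_{V_k}(\cdot)J_k$ then satisfy $\|\zeta_k - \tau_k(X)\zeta_k\| \to 0$. Along a subnet, $\zeta_k$ converges to a unit vector $\zeta$ and $\tau_k$ converges pointwise to a complete contraction $\tau$. In the limit, $\tau(X)\zeta = \zeta$.
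\end{proof}

Suppose that $Q_1, \ldots, Q_d$ is a basis of $\cE$. The norm $\|Z\|_{\cE^*}$ of a matrix tuple $Z$ in the dual operator space is the completely bounded norm of the map $Q_j \mapsto Z_j$. We recover the fact about pencils that underlies the description of the domains of nc rational functions in \cite[Theorem 3.4]{SS}, with a singular point of the same size as the coefficients.

\begin{corollary}
Let $A \in M_m^d$ with $r = \rho_Q(A) > 0$. The pencil $I - \sum_j A_j \otimes Z_j$ is invertible at every matrix tuple $Z$ with $\|Z\|_{\cE^*} < 1/r$, and it is singular at some $Z \in M_m^d$ with $\|Z\|_{\cE^*} = 1/r$.
\end{corollary}
\begin{proof}
By the left inequality in \eqref{eq:sandwich} and scaling, $\rho(\sum_j A_j \otimes Z_j) \leq r\|Z\|_{\cE^*}$. This proves the first assertion. For the second, apply Theorem \ref{thm:eigen} to $X = Q(A)$, for which $\rho_\cE(X) = r$ by Corollary \ref{cor:inf}, and put $Z_j = \tau(Q_j)/r$. The pencil is singular at $Z$, and $\|Z\|_{\cE^*} \leq 1/r$. Equality holds by the first assertion.
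\end{proof}

\begin{thebibliography}{99}

\bibitem{BGtH}
J.~A. Ball, G.~J. Groenewald and S.~ter Horst.
Bounded real lemma and structured singular value versus diagonal scaling: the free noncommutative setting.
{\em Multidimens. Syst. Signal Process.}, 27:217--254, 2016. Cited according to arXiv:1408.0519.

\bibitem{BFKT}
H.~Bercovici, C.~Foias, P.~P. Khargonekar and A.~Tannenbaum.
On a lifting theorem for the structured singular value.
{\em J. Math. Anal. Appl.}, 187:617--627, 1994.

\bibitem{BFT}
H.~Bercovici, C.~Foias and A.~Tannenbaum.
The structured singular value for linear input/output operators.
{\em SIAM J. Control Optim.}, 34:1392--1404, 1996.

\bibitem{Bunce}
J.~W. Bunce.
Models for $n$-tuples of noncommuting operators.
{\em J. Funct. Anal.}, 57:21--30, 1984.

\bibitem{Douglas}
R.~G. Douglas.
On majorization, factorization, and range inclusion of operators on Hilbert space.
{\em Proc. Amer. Math. Soc.}, 17:413--415, 1966.

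\bibitem{DP}
G.~E. Dullerud and F.~Paganini.
{\em A Course in Robust Control Theory: A Convex Approach}.
Springer, New York, 2000.

\bibitem{MT}
A.~Megretski and S.~Treil.
Power distribution inequalities in optimization and robustness of uncertain systems.
{\em J. Math. Systems Estim. Control}, 3:301--319, 1993.

\bibitem{Paganini}
F.~Paganini.
{\em Sets and Constraints in the Analysis of Uncertain Systems}.
PhD thesis, California Institute of Technology, 1996.

\bibitem{Paulsen}
V.~Paulsen.
{\em Completely Bounded Maps and Operator Algebras}.
Cambridge University Press, Cambridge, 2002.

\bibitem{Pisier}
G.~Pisier.
{\em Introduction to Operator Space Theory}.
Cambridge University Press, Cambridge, 2003.

\bibitem{Popescu}
G.~Popescu.
Similarity problems in noncommutative polydomains.
{\em J. Funct. Anal.}, 267:4446--4498, 2014.

\bibitem{Rota}
G.-C. Rota.
On models for linear operators.
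{\em Comm. Pure Appl. Math.}, 13:469--472, 1960.

\bibitem{SSS}
M.~Scherer, O.~M. Shalit and E.~Shamovich.
On the spectral radius of operator tuples.
arXiv:2605.09354, 2026.

\bibitem{SS}
O.~M. Shalit and E.~Shamovich.
A spectral radius for matrices over an operator space.
arXiv:2501.01325, 2025.

\bibitem{Shamma}
J.~S. Shamma.
Robust stability with time-varying structured uncertainty.
{\em IEEE Trans. Automat. Control}, 39:714--724, 1994.

\end{thebibliography}

\end{document}
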